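\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\renewcommand{\Re}{\mathbb R}
\newcommand{\dif}{\;\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rin}{\rho^{in}}
\newcommand{\rex}{\rho^{ex}}
\DeclareMathOperator{\perim}{perim}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}

\begin{document}
\title[Robustness of regular polygons]{Short proofs of the maximal robustness of regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The external robustness of a plane convex body measures how much of it must be cut away to destroy a stable equilibrium. Its internal robustness measures how far the reference point must travel to change the number of stable equilibria. Domokos and L\'angi proved that, among bodies with $S \geq 3$ stable points, both quantities are maximal exactly for the regular $S$-gons. We give short proofs of both statements, including the cases of equality. The first rests on Chebyshev's integral inequality. The second rests on the fact that the signed distance of a normal line from the reference point grows no faster than arc length.
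\end{abstract}
\maketitle

\section{Introduction}

A convex body placed on a horizontal support can rest in only a few positions, and their number is a basic descriptor of its shape. A homogeneous body in the plane has at least two stable positions \cite{DPR}, whereas in space it may have just one \cite{VD}. Counts of equilibria have been used to classify pebbles \cite{DSSV}, and the subject is surveyed in \cite{LV}.

Domokos and L\'angi \cite{DL} asked how well these counts resist perturbation. Truncating the body while the reference point is held fixed led them to \emph{external robustness}, and moving the reference point while the body is held fixed led them to \emph{internal robustness}. Their central result is that in the plane both are maximized by regular polygons, and by no other bodies \cite[Theorems 1 and 2]{DL}. The purpose of this note is to prove these two theorems more simply. We know of no proofs other than the original ones.

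For internal robustness, the proof in \cite{DL} first characterizes the robustness by means of the caustic. It then covers a disk by strips attached to the sides of the polygon spanned by the unstable points, which requires three geometric cases. We need none of these constructions. We follow each stable point along the boundary, keeping it stable by moving the reference point, and find an arc whose length is at least twice the admissible displacement. These arcs are disjoint, and the theorem follows. The only computation is the classical identity (\ref{eq:g}) below, which also appears in the work of Allemann, Hungerb\"uhler and Wasem \cite[Section 2]{AHW} on equilibria and evolutes.

For external robustness we keep the framework of \cite{DL}: the caps $X_i$, the formula in Lemma~\ref{lem:caps}, and the convex function $f$ all come from there. The core of the original proof is an extremal problem for convex subsets of quadrangles, solved by compactness and a series of deformations. We replace it with one application of Chebyshev's inequality. The rearrangement into kites and the separate treatment of wide sectors also become unnecessary. No result of \cite{DL} is assumed.

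Section~\ref{sec:notations} fixes the terminology. Sections~\ref{sec:external} and \ref{sec:internal}, which are independent of each other, deal with external and internal robustness. Section~\ref{sec:remarks} comments on the hypotheses and on what is left open.

\section{Basic notations}\label{sec:notations}

Let $\K_2$ be the family of plane convex bodies with piecewise smooth boundary, and let $o$ be the origin. For $K \in \K_2$, let $t \mapsto x(t)$ be a periodic parametrization of $\bd K$ by arc length. For $q \in \Re^2$ put
\[
\delta_q(t) = \tfrac12 |x(t)-q|^2 .
\]
The point $x(t)$ is \emph{stable with respect to $q$} if it is a smooth point of $\bd K$ and $\delta_q'(t) = 0 < \delta_q''(t)$.

Let $p \in \inter K$. A point $z \in \bd K$ is an \emph{equilibrium} with respect to $p$ if $K$ has a supporting line at $z$ orthogonal to $z-p$. A smooth equilibrium is \emph{nondegenerate} if $\delta_p''$ is nonzero there, and a nonsmooth one is nondegenerate if both one-sided derivatives of $\delta_p$ are nonzero there. As in \cite{DL}, all bodies, truncated ones included, are assumed to have only nondegenerate equilibria with respect to $p$. The equilibria are then finite in number and are exactly the local extrema of $\delta_p$, the minima being the stable points.

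The next two definitions are those of \cite{DL}. We write infima for the minima used there, since they need not be attained. In both, $K$ has $S$ stable points with respect to $p \in \inter K$.

\begin{defn}\label{defn:external}
Let $\F_<(K,p)$ consist of the bodies $K' \subset K$ with $p \in \inter K'$ that have fewer than $S$ stable points with respect to $p$. The \emph{external robustness} is
\[
\rex(K,p) = \frac{\inf \{ \area(K \setminus K') : K' \in \F_<(K,p) \}}{\area(K)} .
\]
\end{defn}

\begin{defn}\label{defn:internal}
Let $R(K,p)$ consist of the points of $\Re^2$ with respect to which $K$ has exactly $S$ stable points. The \emph{internal robustness} is
\[
\rin(K,p) = \frac{\inf \{ |q-p| : q \notin R(K,p) \}}{\perim K} .
\]
\end{defn}

We write $\rex_S$ and $\rin_S$ for the suprema of these quantities over all bodies with $S$ stable points, when $p$ is the center of gravity. In the proofs we always take $p=o$.

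\section{External robustness}\label{sec:external}

This section is devoted to the following theorem.

\begin{thm}[Domokos and L\'angi]\label{thm:external}
If $K \in \K_2$ has $S \geq 3$ stable points with respect to $p \in \inter K$, then
\[
\rex(K,p) \leq \frac{\tan\frac{\pi}{S} - \frac{\pi}{S}}{S \tan\frac{\pi}{S}} .
\]
Equality holds precisely for the regular $S$-gons centered at $p$.
\end{thm}

\begin{cor}
For $S \geq 3$, the bound in Theorem~\ref{thm:external} is the value of $\rex_S$, and only regular $S$-gons attain it.
\end{cor}

Let $r(\theta)$ be the radial function of $K$. Let the stable points $s_1, \ldots, s_S$ have polar angles $\theta_1 < \ldots < \theta_S$, and set $s_{S+1}=s_1$ and $\theta_{S+1} = \theta_1 + 2\pi$. Denote by $K_i$ the sector of $K$ with polar angles in $[\theta_i,\theta_{i+1}]$, and put
\[
\alpha_i = \frac{\theta_{i+1}-\theta_i}{2}, \qquad r_i = \max \{ |s_i|, |s_{i+1}| \}, \qquad X_i = \{ z \in K_i : |z| > r_i \} .
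\]
The caps $X_i$ have positive area, because stable points are strict local minima of $r$. Finally, let
\[
f(\alpha) = \frac{\tan\alpha}{\tan\alpha - \alpha} \quad \text{for } 0 < \alpha < \frac{\pi}{2}, \qquad f(\alpha) = 1 \quad \text{for } \alpha \geq \frac{\pi}{2} .
\]

We need two lemmas. The first contains the estimate.

\begin{lem}\label{lem:sector}
We have $\area(K_i) \geq f(\alpha_i) \area(X_i)$. If $\alpha_i < \frac{\pi}{2}$ and equality holds, then $|s_i| = |s_{i+1}|$, and $K_i$ is the kite cut from the angular domain by the tangent lines at $s_i$ and $s_{i+1}$.
\end{lem}

\begin{proof}
For $\alpha_i \geq \frac{\pi}{2}$ there is nothing to prove. Let $\alpha = \alpha_i < \frac{\pi}{2}$, and rotate so that $\theta_i = 0$. For $0 \leq \theta \leq \alpha$, let $m(\theta) = r(\theta)\cos\theta$ be the abscissa of the boundary point with polar angle $\theta$. The tangent at $s_i$ is vertical, so $m \leq |s_i|$, and hence $m \leq \min\{r,r_i\}$. Moreover, $m$ is nonincreasing. Indeed, if $\theta < \theta'$, the chord from $s_i$ to the boundary point with angle $\theta'$ crosses the ray with angle $\theta$ at a point of $K$ whose abscissa is at least $m(\theta')$.

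Chebyshev's inequality \cite{HLP} states that $\alpha \int_0^\alpha uv \leq \int_0^\alpha u \int_0^\alpha v$ if $u$ is nonincreasing and $v$ is nondecreasing. (To see it, integrate $(u(s)-u(t))(v(s)-v(t)) \leq 0$ over $[0,\alpha]^2$.) With $u = m^2$ and $v = 1/\cos^2\theta$ it gives
\begin{equation}\label{eq:cheb}
\int_0^\alpha r^2 \dif\theta \leq \frac{\tan\alpha}{\alpha} \int_0^\alpha m^2 \dif\theta \leq \frac{\tan\alpha}{\alpha} \int_0^\alpha \min\{r,r_i\}^2 \dif\theta .
\end{equation}
The same holds for the other half of $K_i$, with angles measured from $s_{i+1}$. Adding the two estimates, we obtain
\[
\area(K_i) \leq \frac{\tan\alpha}{\alpha} \bigl( \area(K_i) - \area(X_i) \bigr),
\]
which is the required inequality. Equality forces $m = \min\{r,r_i\}$ in (\ref{eq:cheb}). Since $m < r$ for $\theta > 0$, this means that $m \equiv r_i$. The same applies to the other half, so $K_i$ is the kite described.
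\end{proof}

The second lemma says that the cheapest truncation is the removal of a cap. The formula and the first paragraph of its proof are from \cite{DL}. The rest of the proof checks that the removal can be approximated by nondegenerate bodies.

\begin{lem}\label{lem:caps}
We have $\rex(K,o) \area(K) = \min_i \area(X_i)$.
\end{lem}

\begin{proof}
Suppose that $K' \subset K$, with $o \in \inter K'$, meets every $X_i$. Then its radial function is larger at some point of each interval $(\theta_i,\theta_{i+1})$ than at both endpoints, so it has at least $S$ local minima. Thus every member of $\F_<(K,o)$ misses some cap entirely.

Conversely, fix $i$, and assume by symmetry that $r_i = |s_i|$. We describe bodies by their reciprocal radial functions, writing $\gamma = 1/r$ for that of $K$. Convexity means that $\gamma + \gamma'' \geq 0$ on each smooth piece and that $\gamma'$ jumps only upwards; stable points are maxima of $\gamma$. The set $K \setminus X_i$ is described by the function $\gamma_0$ equal to $\max\{\gamma, 1/r_i\}$ on $I = [\theta_i,\theta_{i+1}]$ and to $\gamma$ elsewhere. It is convex, since the convexity condition is preserved by maxima and $\gamma_0'=0$ at both ends of $I$. As $\gamma$ first falls and then rises on $I$, the function $\gamma_0$ is nondecreasing on $I$.

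Take a smooth $2\pi$-periodic function $\psi$ with $\psi' > 0$ on $I$, and add a constant to it so that $\psi > 0$ and $\psi + \psi'' > 0$. For $\varepsilon>0$, the function $\gamma_0 + \varepsilon\psi$ describes a convex body $K_\varepsilon \subset K$ with no equilibrium in $I$. Outside $I$ it agrees with $\gamma + \varepsilon\psi$. For small $\varepsilon$, the equilibria of the latter are those of $\gamma$, slightly displaced and still nondegenerate. The maximum at $\theta_i$ is displaced into $I$, because $\psi'(\theta_i) > 0$. Hence $K_\varepsilon \in \F_<(K,o)$, and $\area(K \setminus K_\varepsilon) \to \area(X_i)$ as $\varepsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:external}]
On $(0,\frac{\pi}{2})$ we have
\[
f''(\alpha) = \frac{2\tan\alpha \, (\alpha^2 - \sin^2\alpha)}{\cos^2\alpha \, (\tan\alpha-\alpha)^3} > 0,
\]
and $f$ tends to its minimum value $1$ at $\frac{\pi}{2}$. So $f$ is convex on $(0,\infty)$, and strictly convex near $\frac{\pi}{S}$. Since $\sum_i \alpha_i = \pi$, the two lemmas and Jensen's inequality yield
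\[
\frac{1}{\rex(K,o)} = \frac{\sum_i \area(K_i)}{\min_i \area(X_i)} \geq \sum_{i=1}^S \frac{\area(K_i)}{\area(X_i)} \geq \sum_{i=1}^S f(\alpha_i) \geq S f\left(\frac{\pi}{S}\right),
\]
as claimed. If equality holds, then every $\alpha_i$ equals $\frac{\pi}{S}$. By Lemma~\ref{lem:sector}, all the $|s_i|$ are then equal and every $K_i$ is a kite, so $K$ is a regular $S$-gon centered at $o$. For such a polygon with unit inradius, $\area(X_i) = \tan\frac{\pi}{S} - \frac{\pi}{S}$ and $\area(K) = S\tan\frac{\pi}{S}$, so equality does hold.
\end{proof}

\section{Internal robustness in the plane}\label{sec:internal}

We turn to the main theorem of \cite{DL}.

\begin{thm}[Domokos and L\'angi]\label{thm:internal}
If $K \in \K_2$ has $S \geq 3$ stable points with respect to $p \in \inter K$, then $\rin(K,p) \leq \frac{1}{2S}$. Equality holds precisely for the regular $S$-gons centered at $p$.
\end{thm}

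\begin{cor}
For $S \geq 3$ we have $\rin_S = \frac{1}{2S}$, and only regular $S$-gons attain this value.
\end{cor}

At the smooth points of $\bd K$, let $g = \delta_o' = \langle x, x' \rangle$. This is the signed distance from $o$ to the normal line. If $\kappa \geq 0$ is the curvature and $h > 0$ is the distance from $o$ to the tangent line, then
\begin{equation}\label{eq:g}
g' = 1 + \langle x, x'' \rangle = 1 - \kappa h \leq 1 .
\end{equation}

\begin{lem}\label{lem:arc}
Let $d>0$, and suppose that $K$ has exactly $S$ stable points with respect to every $q$ with $|q| < d$. Then each stable point with respect to $o$ lies on a smooth open arc of $\bd K$ along which $g$ increases strictly from $-d$ to $d$.
\end{lem}

We deduce the theorem first, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:internal}]
Let $d$ be as in Lemma~\ref{lem:arc}. Since $g$ has only one zero on each of the $S$ arcs, the arcs are pairwise disjoint: on two overlapping arcs $g$ would be strictly increasing on their union. By (\ref{eq:g}), each arc has length at least $2d$. Thus $2dS \leq \perim K$, which proves that $\rin(K,o) \leq \frac{1}{2S}$.

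If equality holds, we may take $2dS = \perim K$. Then the closures of the arcs cover $\bd K$, and $g' \equiv 1$ on each arc. So each arc is a segment of length $2d$, and $g$ vanishes at its midpoint, which means that its endpoints are equidistant from $o$. Hence $K$ is an equilateral $S$-gon inscribed in a circle about $o$, and is therefore regular.

Conversely, let $K$ be a regular $S$-gon with center $o$ and side length $2d$. If $|q| < d$, then $q$ projects orthogonally into the relative interior of every side, and these $S$ projections are the stable points with respect to $q$. Thus $\rin(K,o) \geq \frac{d}{2dS} = \frac{1}{2S}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
For a smooth point $x(t)$, let $q(t) = g(t)x'(t)$ be the point of its normal line nearest to $o$. Then $|q(t)| = |g(t)|$. Since $x' \perp x''$, for $q=q(t)$ we have
\[
\delta_q'(t) = \langle x(t) - q, x'(t) \rangle = 0, \qquad \delta_q''(t) = 1 + \langle x(t) - q, x''(t) \rangle = g'(t) .
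\]
Therefore
\begin{equation}\label{eq:stable}
x(t) \text{ is stable with respect to } q(t) \text{ if and only if } g'(t) > 0 .
\end{equation}

Let $W$ be the open set of those $t$ for which $x(t)$ is smooth, $g'(t) > 0$ and $|g(t)| < d$. It contains the parameter of the given stable point; let $(a,b)$ be the component containing this parameter. The component is bounded, because $W$ and $g$ are periodic and $g$ increases on $(a,b)$. We show that $g(t) \to d$ as $t \nearrow b$. The argument at $a$ is symmetric.

Suppose not. Then, as $t \nearrow b$, the point $q(t)$ tends to some $q^*$ with $|q^*| < d$. The point $x(b)$ is not stable with respect to $q^*$, since otherwise it would be smooth, we would have $q^* = q(b)$, and (\ref{eq:stable}) would give $b \in W$. So the $S$ stable points with respect to $q^*$ are all different from $x(b)$. By the implicit function theorem, they persist under a small change of the reference point. Hence, for $t<b$ close to $b$, there are $S$ stable points with respect to $q(t)$ outside a fixed neighborhood of $x(b)$. By (\ref{eq:stable}), $x(t)$ is a further one. This is impossible, as $|q(t)| < d$.
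\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\begin{rem}
All the arguments apply to boundaries that are only piecewise $C^2$. The proof of the inequality in Theorem~\ref{thm:internal} uses neither the nondegeneracy of the other equilibria nor the condition $S \geq 3$. For $S=1,2$ it gives $\rin(K,p) < \frac{1}{2S}$, since $\bd K$ cannot be covered by two segments.
\end{rem}

\begin{rem}
In Definition~\ref{defn:internal} the reference point may leave $K$. This matters for the regular triangle, whose inradius is less than half its side. Confining the reference point to $\inter K$ can only decrease $\rin$. With that convention Theorem~\ref{thm:internal} is unchanged for $S \geq 4$, while for $S=3$ the inequality becomes strict.
\end{rem}

The proof of Lemma~\ref{lem:arc} uses both that the number of stable points does not fall and that it does not rise. It therefore leaves the following question unanswered.

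\begin{prob}
Suppose that $K \in \K_2$ has at least $S \geq 3$ stable points with respect to every point of a disk of radius $d$ centered in $\inter K$. Does it follow that $\perim K \geq 2dS$?
\end{prob}

Domokos and L\'angi \cite[Conjecture 1]{DL} also conjectured that regular polygons are optimal when the reference point is the center of gravity and moves with the truncation. Neither this conjecture nor the three-dimensional results of \cite{DL} are addressed here.

\end{document}
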